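\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dive}{\operatorname{div}}
\newcounter{st}
\newenvironment{St}[1]{\par\bigskip\noindent\refstepcounter{st}\textbf{(\thest)\enspace #1.}\itshape}{\par\medskip}
\newenvironment{Tx}[1]{\par\bigskip\noindent\refstepcounter{st}\textbf{(\thest)\enspace #1.}}{\par\medskip}

\begin{document}

\begin{center}
{\Large The Classification of the Causal Systems and of Their Traces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A causal system is a Poincar\'e covariant projection valued localization whose probabilities do not propagate faster than light. These systems are classified here without any assumption on the mass spectrum or the spinor dimension. They correspond one-to-one to the covariant first order wave equations with probability density $|\Psi|^2$. For finite spinor dimension they are the finite sums of Dirac and Weyl systems, which completes the classification left open by Castrigiano in 2017. If the mass-squared operator is bounded below, they are sums of Dirac and Weyl systems carrying an internal unitary representation of the Lorentz group.

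The proof constructs a conserved covariant current from the localization. It applies also to positive operator valued localizations (POL) and yields a causal dilation theorem. A POL is the trace of a causal system if and only if the probabilities of any three spacelike separated flat regions add up to at most one. In particular every covariant localization on Cauchy surfaces is such a trace. Finally the covariant representations of the causal logic are characterized, and the projection valued ones with real mass are listed.
\end{abstract}

\section{Introduction}

Wightman \cite{W62} describes position by a Euclidean covariant projection valued measure, and the imprimitivity theorem lists all such measures. Causality asks for more. The probability of finding the system in a region must not exceed the probability of finding it in the region of influence, in whatever frame the latter is taken. A Wightman localization with this property is called a \emph{causal system}. Its energy cannot be semibounded \cite{H74}, but its trace on the states of positive energy is a causal positive operator valued localization (POL). The Dirac system and the electron are the standard example.

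Which causal systems are there? Castrigiano \cite{C17} studied this question under two assumptions, finite spinor dimension and real mass. He found the Dirac and the Weyl systems. Certain further massive and massless candidates could not be ruled out, and this is recorded as an open point in the abstract and the introduction of \cite{C17}. Outside the two assumptions only examples are known.

We answer the question in general, using the idea of Castrigiano's later paper \cite{C23} on the massive scalar boson, which builds on \cite{GGP67} and \cite{M23}. There a conserved covariant current with positive zeroth component gives a causal POL by the divergence theorem, and the Hilbert space generated by a positive definite invariant kernel carries a representation of $SL(2,\C)$. We apply the second construction to the probability density at one point of spacetime. Causality makes the Lorentz group act on the resulting space by bounded operators. It also forces the densities seen in the various frames to be the components of one conserved current, and the conservation law turns out to be a wave equation
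\[
i\,(\partial_0+\alpha_1\partial_1+\alpha_2\partial_2+\alpha_3\partial_3)\Psi=M\Psi .
\]
The divergence theorem then leads back from the equation to the localization.

The main result (\ref{MAIN}) says that causal systems and such equations are the same objects. If either of the two assumptions of \cite{C17} holds, the equations can be listed. For finite spinor dimension only Dirac and Weyl remain (\ref{FIN}), so all the undecided candidates are excluded. For real mass the only further freedom is an internal unitary representation of $SL(2,\C)$, see (\ref{REAL}).

The argument does not need projections. Causality says that two spacelike separated regions have total probability at most one. By (\ref{DIL}), the same condition for \emph{three} regions is necessary and sufficient for a POL to be the trace of a causal system. It is also equivalent to the existence of a current, and to extendability to Cauchy surfaces. So the two known ways of obtaining causal POL, from currents and from traces, give the same class.

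Section \ref{facts} fixes the notions and reports earlier work. Section \ref{how} passes from wave equations to causal systems, and sections \ref{wf} and \ref{cur} go in the opposite direction. The two general theorems are in section \ref{char}, the explicit lists in section \ref{DW}. Section \ref{logic} treats the causal logic. The appendix contains the form of the divergence theorem that is used.

\section{Some facts on localizations}\label{facts}

Points of Minkowski space are written $\fx=(x_0,x)$. An element $g=(\mathfrak a,A)$ of $\tilde{\mathcal P}=ISL(2,\C)$ acts by $g\cdot\fx=\mathfrak a+\Lambda(A)\fx$. Greek indices run from $0$ to $3$ and are never raised. Hilbert spaces are separable, and a \emph{rep} is a strongly continuous unitary representation. For a rep $W$ of $\tilde{\mathcal P}$ we write $W(\fx)=e^{i(x_0H-xP)}$ and call $H^2-P^2$ the mass-squared operator. Nothing is assumed about the spectrum of $(H,P)$.

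A \emph{region} is a Borel subset of a spacelike hyperplane. We identify $\varepsilon:=\{0\}\times\R^3$ with $\R^3$. A \textbf{POL} $(W,T)$ on $\mathcal H$ consists of a rep $W$ of $\tilde{\mathcal P}$ and a map $T$ on the regions, which is a normalized positive operator valued measure (POM) on every spacelike hyperplane and satisfies
\[
W(g)T(\Delta)W(g)^{-1}=T(g\cdot\Delta).
\]
It is the \textbf{trace} of $(W',T')$ if some isometry $V$ satisfies $VW(g)=W'(g)V$ and $T(\Delta)=V^*T'(\Delta)V$. For unitary $V$ the two are \emph{equivalent}.

\subsection{Causality conditions}

For a hypersurface $\sigma$ let $\Delta_\sigma$ be the set of points of $\sigma$ lying in the causal future or past of $\Delta$. A POL is \textbf{causal} if
\begin{equation}
T(\Delta)\le T(\Delta_\sigma)\tag{CC}
\end{equation}
for all compact regions $\Delta$ and spacelike hyperplanes $\sigma$. By inner regularity CC then holds for all regions, and it is equivalent to the case $n=2$ of
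\begin{equation}
T(\Delta_1)+\dots+T(\Delta_n)\le I\quad\text{for mutually spacelike separated regions }\Delta_i .\tag{CC$_n$}
\end{equation}
Indeed, $\sigma\setminus\Delta_\sigma$ is the largest subset of $\sigma$ spacelike separated from $\Delta$, cf.\ \cite{C17}. Note that CC$_3$ implies CC$_2$.

A \textbf{causal system} is a causal POL $(W,E)$ whose values are projections. For projections CC$_2$ means orthogonality. Hence a causal system satisfies every CC$_n$, and so do its traces.

\subsection{The Euclidean dilation}

We use the covariant form of Naimark's dilation theorem together with the imprimitivity theorem \cite{S77}, \cite{CH80}, for the group of space translations. For every POL there are a Hilbert space $\K$ and an isometry $j:\mathcal H\to L^2(\R^3,\K)$ with
\begin{equation}\label{j}
\big(jW(0,b)\psi\big)(x)=(j\psi)(x-b),\qquad T(\Delta)=j^*1_\Delta\, j\quad(\Delta\subset\varepsilon).
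\end{equation}
If $T$ is projection valued, $j$ can be chosen unitary, and then $\dim\K$ is called the \textbf{spinor dimension}. This dilation carries no information on time evolution or boosts.

\subsection{Known results}

\begin{itemize}
\item[(a)] For massive systems of finite spinor dimension, Castrigiano and Leiseifer \cite{CL15} determine the Wightman localizations with causal time evolution, i.e., with CC for parallel hyperplanes. In \cite{C17} the massless case is added, the Dirac and Weyl systems are shown to be causal, and the other candidates are discarded except for those mentioned in the introduction.
\item[(b)] There are causal systems with imaginary masses in their spectrum \cite{C17}. See also the construction from timelike lines in \cite{C24}, which goes back to \cite{DRS68}.
\item[(c)] Conserved causal currents yield localizations on hyperplanes \cite{M23}, \cite{C23}, on Cauchy surfaces \cite{DM24}, and on achronal sets \cite{CJ79}, \cite{CDM25}. Recently Castrigiano, De Rosa and Moretti \cite{CDM26} extended the Dirac system of mass $m>0$ to a projection valued localization on all achronal sets.
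\item[(d)] The works in (c) start from the current. That causality should conversely force a current was suggested for the massive scalar boson by R.\,F.~Werner, as reported in \cite{C23}. According to \cite{C24} he works with piecewise flat hypersurfaces. We know of no published proof.
\item[(e)] Covariant first order equations with arbitrarily many components were introduced by Majorana \cite{Ma32} and by Gelfand and Yaglom \cite{GY48}. The special position of the Dirac equation among the finite ones with definite density is classical, and so is the tendency of the infinite ones to have spacelike momenta, cf.\ \cite{GS68}. In that literature the equation is assumed, whereas here it is derived.
\end{itemize}

\section{How to get causal systems}\label{how}

\begin{Tx}{Definition}\label{WE}
A \textbf{wave equation} $(\K,s,\alpha,M)$ consists of a Hilbert space $\K$, a strongly continuous homomorphism $s$ of $SL(2,\C)$ into the bounded invertible operators on $\K$, bounded selfadjoint operators $\alpha_0=I,\alpha_1,\alpha_2,\alpha_3$, and a possibly unbounded selfadjoint operator $M$, such that for all $A$
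\begin{align}
s(A)^*\alpha_\mu\, s(A)&=\textstyle\sum_\nu\Lambda(A)_{\mu\nu}\,\alpha_\nu ,\label{cova}\\
s(A)^*M\,s(A)&=M .\label{covM}
\end{align}
Two wave equations are equivalent if a unitary operator transforms one set of data into the other.
\end{Tx}

Put $\alpha p:=\sum_{i=1}^3\alpha_ip_i$ for $p\in\R^3$. For a $C^1$ function $\Psi:\R^4\to\K$ define
\[
D\Psi:=i\textstyle\sum_\mu\alpha_\mu\partial_\mu\Psi,\qquad (g\Psi)(\fx):=s(A)\Psi(g^{-1}\cdot\fx),\qquad J_\mu:=\langle\Psi,\alpha_\mu\Psi\rangle ,
\]
and let $\mathfrak J_\Psi=(J_0,J)$. We call $\Psi$ a \emph{solution} if its values lie in $\dom M$ and $D\Psi=M\Psi$.

\begin{St}{Lemma}\label{CUR}
Suppose \eqref{cova}. Then $\|\alpha e\|\le1$ for unit vectors $e\in\R^3$, and every $C^1$ function $\Psi$ satisfies
\begin{itemize}
\item[\emph{(a)}] $J_0\ge|J|$ and $\mathfrak J_{g\Psi}(\fx)=\Lambda(A)\,\mathfrak J_\Psi(g^{-1}\cdot\fx)$,
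\item[\emph{(b)}] $s(A)^*\,D(g\Psi)(\fx)=(D\Psi)(g^{-1}\cdot\fx)$,
\item[\emph{(c)}] $\dive\mathfrak J_\Psi:=\sum_\mu\partial_\mu J_\mu=2\operatorname{Im}\langle\Psi,D\Psi\rangle$.
\end{itemize}
\end{St}

\noindent{\it Proof.} For the boost $A_\rho$ along $e$ with rapidity $\rho$, the case $\mu=0$ of \eqref{cova} reads
\begin{equation}\label{boost}
s(A_\rho)^*s(A_\rho)=\cosh\rho\;I+\sinh\rho\;\alpha e .
\end{equation}
The left side is nonnegative. Letting $\rho\to\pm\infty$ gives $\|\alpha e\|\le 1$, whence $J_0\ge|J|$. The rest follows from \eqref{cova} and the chain and product rules.\qed

\begin{St}{Theorem}\label{SYS}
For every wave equation there is a unique causal system $(W,E)$ on $L^2(\R^3,\K)$ such that $E(\Delta)=1_\Delta$ for $\Delta\subset\varepsilon$ and
\begin{equation}\label{W}
W(g)\,\Psi(0,\cdot)=(g\Psi)(0,\cdot)
\end{equation}
for all solutions $\Psi$ with $\Psi(0,\cdot)\in L^2$. In momentum space $H$ is the multiplication by $h(p):=\alpha p+M$. Moreover $E$ extends covariantly to all achronal Borel sets. The extension is a POM on every maximal achronal set and is normalized on every Cauchy surface.
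\end{St}

\noindent{\it Proof.} (a) Let $\mathcal S$ be the space of solutions with $\psi:=\Psi(0,\cdot)\in L^2$. By (\ref{CUR}) and \eqref{covM}, $g\Psi$ is a solution and $\mathfrak J_\Psi$ is a causal current in the sense of the appendix. Let $\mu_\Psi$ be its flux. By (\ref{FLUX}), $\mu_\Psi(\Sigma)=\|\psi\|^2$ for every Cauchy surface $\Sigma$. In particular $\psi$ determines $\Psi$, and
\[
\|(g\Psi)(0,\cdot)\|^2=\mu_\Psi(g^{-1}\cdot\varepsilon)=\|\psi\|^2 .
\]
So \eqref{W} defines an isometric action of $\tilde{\mathcal P}$ on the initial values.

(b) For $f\in C_c^\infty(\R^3)$ and $\xi\in\dom M$ put
\[
\Psi(\fx):=\int e^{ipx}f(p)\,e^{-ix_0h(p)}\xi\;d^3p .
\]
Here $h(p)$ is selfadjoint on $\dom M$. The vectors $e^{-ix_0h(p)}\xi$ and $h(p)e^{-ix_0h(p)}\xi=e^{-ix_0h(p)}h(p)\xi$ depend continuously on $(x_0,p)$. As $M$ is closed, $\Psi\in\mathcal S$. These initial values are total in $L^2$. Hence each $W(g)$ extends to a unitary operator, and $H$ is as stated. For $g\to1$ the right side of \eqref{W} converges pointwise to $\psi$ and has constant norm, so it converges in $L^2$. Thus $W$ is a rep.

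(c) For an achronal Borel set $\Delta$, the map $\psi\mapsto\mu_\Psi(\Delta)$ is a nonnegative quadratic form, bounded by $\|\psi\|^2$ according to (\ref{FLUX}). Let $E(\Delta)$ be its operator. Additivity, normalization, covariance and CC are inherited from the flux. On $\varepsilon$ one has $E(\Delta)=1_\Delta$. By covariance this determines $E$ on all regions and shows that it is projection valued there.\qed

\section{The wave function of a causal POL}\label{wf}

In this section $(W,T)$ is any causal POL, and $j$ is taken from \eqref{j}. Let $\mathcal D$ be the space of all $\psi\in\mathcal H$ for which $\fx\mapsto W(\fx)\psi$ is smooth. It is dense and $W$-invariant. For $\psi\in\mathcal D$ the function $j\psi$ has square integrable derivatives of all orders and hence is smooth. By Sobolev's inequalities, both $|(j\psi)(0)|$ and the $L^2$-norm of $j\psi$ on the plane $x_3=0$ are bounded by a constant times $\|(1+P^2)\psi\|$. We call
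\[
\Psi(\fx):=\big(jW(\fx)^{-1}\psi\big)(0)
\]
the \textbf{wave function} of $\psi$. By these bounds $\Psi$ is smooth, and so is the map $(a,b)\mapsto\Psi(a,\cdot,\cdot,b)\in L^2(\R^2,\K)$. One has $\Psi(0,\cdot)=j\psi$. Translates and derivatives of wave functions are again wave functions.

All wave functions take their values in $\K_0:=\{\Psi(0):\psi\in\mathcal D\}$. We replace $\K$ by the closure of $\K_0$, which changes nothing if $j$ is unitary. So $\K$ is the Hilbert space generated by the positive definite kernel $(\psi',\psi)\mapsto\langle\Psi'(0),\Psi(0)\rangle$ of the density at the origin.

\begin{St}{Lemma}\label{S}
There is a strongly continuous homomorphism $s$ of $SL(2,\C)$ into the bounded invertible operators on $\K$ such that the wave function of $W(g)\psi$ is $g\Psi$. One has $s(A)\K_0=\K_0$, and $s$ is unitary on $SU(2)$.
\end{St}

\noindent{\it Proof.} Let $U_r\subset\varepsilon$ be the closed ball of radius $r$ about $0$. The region of influence of $A^{-1}\cdot U_r$ in $\varepsilon$ lies in $U_{cr}$ with $c:=2\|\Lambda(A^{-1})\|$. By covariance and CC,
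\[
\int_{U_r}|jW(A)\psi|^2=\langle\psi,T(A^{-1}\cdot U_r)\psi\rangle\le\int_{U_{cr}}|j\psi|^2 .
\]
Dividing by $r^3$ and letting $r\to0$ yields $|(jW(A)\psi)(0)|^2\le c^3|\Psi(0)|^2$. Therefore
\[
s(A)\Psi(0):=(jW(A)\psi)(0)
\]
is well defined on $\K_0$ and extends to $\K$, with norm locally bounded in $A$. Clearly $s$ is a homomorphism. For $A\in SU(2)$ the estimate is an equality with $c=1$.

The operator $W(A)^{-1}(1+P^2)W(A)$ is a polynomial in $H,P$ whose coefficients are continuous in $A$. So $A\mapsto(1+P^2)W(A)\psi$ is continuous, and strong continuity of $s$ follows from the Sobolev bound. Finally, $W(\fx)^{-1}W(g)=W(A)W(g^{-1}\cdot\fx)^{-1}$ gives the transformation law.\qed

\medskip
Let $\mathcal V$ be the open forward light cone, its elements written as rows. The top row $n(A)$ of $\Lambda(A)$ runs through the unit hyperboloid in $\mathcal V$ and determines $A$ up to a left factor in $SU(2)$. Hence
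\[
R(\lambda\, n(A)):=\lambda\,s(A)^*s(A),\qquad\lambda>0,
\]
defines a positively homogeneous operator function on $\mathcal V$. It satisfies $R(1,0)=I$ and
\begin{equation}\label{covR}
s(A)^*R(n)\,s(A)=R(n\Lambda(A)).
\end{equation}

\begin{St}{Lemma}\label{DENS}
Let $|v|<1$, $\psi\in\mathcal D$, and let $\Delta$ be the graph of $x\mapsto a+vx$ over a Borel set $X\subset\R^3$. Then
\[
\langle\psi,T(\Delta)\psi\rangle=\int_X\langle\Psi,R(1,-v)\Psi\rangle(a+vx,x)\,d^3x .
\]
\end{St}

\noindent{\it Proof.} Put $\gamma:=(1-|v|^2)^{-1/2}$, choose $A$ with $n(A)=\gamma(1,-v)$, and let $g:=((a,0),A^{-1})$. Then $\Delta=g\cdot Y$ with $Y\subset\varepsilon$. By (\ref{S}) the probability equals $\int_Y|s(A)\Psi(g\cdot(0,y))|^2d^3y$. The spatial part $x$ of $g\cdot(0,y)$ satisfies $d^3x=\gamma\,d^3y$.\qed

\medskip
For real $v$ with $|v|<1$ abbreviate $R_v:=R(1,0,0,-v)$.

\begin{St}{Lemma}\label{HALF}
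For $\psi\in\mathcal D$ the function $F(a,b):=\langle\psi,T(\{x_0=a,\,x_3\ge b\})\psi\rangle$ is smooth, and
\begin{equation}\label{F}
-(v\,\partial_a+\partial_b)F(a,b)=\int_{\R^2}\langle\Psi,R_v\Psi\rangle(a,y,b)\,d^2y .
\end{equation}
\end{St}

\noindent{\it Proof.} $F(a,b)$ is the expectation of a fixed operator in the vector $W(a,0,0,b)^{-1}\psi$, so it is smooth. Each of the half hyperplanes $\{x_0=a,\,x_3\ge b\}$ and $\{x_0=a+v(x_3-b),\,x_3\ge b\}$ is the region of influence of the other. By CC they have the same probability. Apply this at $(a,b)$ and at $(a+v\delta,b+\delta)$ and subtract. With (\ref{DENS}) one gets
\[
F(a,b)-F(a+v\delta,b+\delta)=\int_0^\delta\!\!\int_{\R^2}\langle\Psi,R_v\Psi\rangle(a+vr,y,b+r)\,d^2y\,dr .
\]
The inner integral is continuous in $r$. Differentiate at $\delta=0$.\qed

\section{The current and the mass operator}\label{cur}

Now suppose that $(W,T)$ satisfies CC$_3$. The first step is a variant of Cauchy's tetrahedron argument for the existence of the stress tensor. A thin roof gives an inequality, and (\ref{HALF}) turns it into an equality.

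\begin{St}{Proposition}\label{LIN}
There are bounded selfadjoint operators $\alpha_\mu$ with $R(n)=\sum_\mu n_\mu\alpha_\mu$. They satisfy $\alpha_0=I$ and \eqref{cova}.
\end{St}

\noindent{\it Proof.} (a) We show $R(n+n')=R(n)+R(n')$ for $n,n'\in\mathcal V$. By \eqref{covR} and homogeneity we may assume $n+n'=(1,0,0,0)$ and, after a rotation,
\[
n=\lambda(1,0,0,-v),\qquad n'=\lambda'(1,0,0,-v'),
\]
where $\lambda,\lambda'>0$, $\lambda+\lambda'=1$, $\lambda v+\lambda'v'=0$, and $|v|,|v'|<1$. The claim is that
\[
N:=I-\lambda R_v-\lambda'R_{v'}
\]
vanishes.

(b) Let $w=w(x_3)$ be the continuous function which is zero outside $[0,\delta]$, has slope $v$ on $[0,\lambda\delta]$, and has slope $v'$ on $[\lambda\delta,\delta]$. Its Lipschitz constant is less than $1$, and $|w|\le\delta$. Let $Q_r\subset\R^2$ be the closed disc of radius $r$ about $0$. Let $\Delta_1$ and $\Delta_2$ be the graphs of $w$ over $Q_r\times\,]0,\lambda\delta[$ and $Q_r\times\,]\lambda\delta,\delta[$, and put
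\[
\Delta_3:=\varepsilon\setminus\big(Q_{r+\delta}\times[0,\delta]\big).
\]
These three regions are mutually spacelike separated. Indeed, distinct points on the graph of $w$ are spacelike separated. A point of $\Delta_3$ either lies on this graph or has spatial distance greater than $\delta$ from $\Delta_1\cup\Delta_2$. So CC$_3$ gives
\[
T(\Delta_1)+T(\Delta_2)\le T\big(Q_{r+\delta}\times[0,\delta]\big).
\]
Take the expectation in $\psi\in\mathcal D$, use (\ref{DENS}), divide by $\delta$, and let $\delta\to0$. The result is $\int_{Q_r}\langle\Psi,N\Psi\rangle(0,y,0)\,d^2y\ge0$. As $r$ is arbitrary, $\langle\Psi(0),N\Psi(0)\rangle\ge0$. Hence $N\ge0$.

(c) The left side of \eqref{F} is affine in $v$, and $R_0=I$. Therefore
\[
\int_{\R^2}\langle\Psi,N\Psi\rangle(0,y,0)\,d^2y=0 .
\]
The integrand is continuous and nonnegative, so it vanishes at $y=0$. Since $\K_0$ is dense, $N=0$.

(d) An additive, positively homogeneous map on an open convex cone extends to a linear map. This defines the $\alpha_\mu$, and \eqref{covR} becomes \eqref{cova}.\qed

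\medskip
Now (\ref{CUR}) applies to the wave functions. Moreover (\ref{DENS}) says that $\langle\psi,T(\Delta)\psi\rangle$ is the flux of $\mathfrak J_\Psi$ through $\Delta$.

\begin{St}{Lemma}\label{CONS}
$\dive\mathfrak J_\Psi=0$ for every $\psi\in\mathcal D$.
\end{St}

\noindent{\it Proof.} Since $R_v=I-v\alpha_3$, formula \eqref{F} splits into
\[
\partial_bF=-\int J_0(a,y,b)\,d^2y,\qquad \partial_aF=\int J_3(a,y,b)\,d^2y .
\]
Equality of the mixed derivatives gives $\int(\partial_0J_0+\partial_3J_3)\,d^2y=0$. For $i=1,2$ both $J_i$ and $\partial_iJ_i$ are integrable over the plane, whence $\int\partial_iJ_i\,d^2y=0$.

So the continuous function $f:=\dive\mathfrak J_\Psi(0,\cdot)\in L^1(\R^3)$ has integral zero over every plane $x_3=b$. Thus its Fourier transform vanishes on the third axis. Replacing $\psi$ by $W(B)\psi$, $B\in SU(2)$, shows that it vanishes on every axis. Hence $f=0$. The other times are reached by translating $\psi$.\qed

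\begin{St}{Proposition}\label{MASS}
There is a symmetric operator $M_0$ with domain $\K_0$ which satisfies \eqref{covM} and $D\Psi=M_0\Psi$ for all wave functions.
\end{St}

\noindent{\it Proof.} By (\ref{CONS}) and (\ref{CUR})(c), $\langle\Psi(0),D\Psi(0)\rangle$ is real for all $\psi\in\mathcal D$. By polarization
\[
\langle\Psi'(0),D\Psi(0)\rangle=\langle D\Psi'(0),\Psi(0)\rangle\qquad(\psi,\psi'\in\mathcal D).
\]
If $\Psi(0)=0$, then $D\Psi(0)$ is orthogonal to $\K_0$ and hence zero. So $M_0\Psi(0):=D\Psi(0)$ defines a symmetric operator. The equation at other points follows by translation, and \eqref{covM} follows from (\ref{S}) and (\ref{CUR})(b).\qed

\section{Characterization of the causal systems and their traces}\label{char}

The operator $M_0$ is not known to have a selfadjoint extension in $\K$, still less a covariant one. We use the classical doubling of a symmetric operator. It involves no choices and therefore preserves covariance.

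\begin{St}{Lemma}\label{DOUB}
Let $(W,T)$ satisfy \emph{CC$_3$}. Put $\K':=\K\oplus\K$, $s':=s\oplus s$, $\alpha'_\mu:=\alpha_\mu\oplus\alpha_\mu$, and
\[
M':=\begin{pmatrix}0&\overline{M_0}\\ M_0^*&0\end{pmatrix}\quad\text{on}\quad \dom M_0^*\oplus\dom\overline{M_0}.
\]
This is a wave equation, and $(W,T)$ is the trace of its causal system $(W',E')$ by the isometry $\iota j$, where $\iota\xi:=(\xi,\xi)/\sqrt2$.
\end{St}

\noindent{\it Proof.} $M'$ is selfadjoint, because its two nonzero entries are closed and adjoint to each other. As $s(A)$ is bounded and invertible, \eqref{covM} passes from $M_0$ to its closure and to its adjoint, and hence to $M'$.

On $\K_0$ one has $M'\iota=\iota M_0$. So for $\psi\in\mathcal D$ the function $\iota\Psi$ is a solution with initial value $\iota j\psi$. By \eqref{W} and (\ref{S}), $W'(g)\,\iota j\psi=\iota jW(g)\psi$. The relation $T(\Delta)=(\iota j)^*E'(\Delta)\,\iota j$ holds on $\varepsilon$ by \eqref{j}, and on all regions by covariance.\qed

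\begin{St}{Theorem}\label{MAIN}
Every causal system is equivalent to the system \emph{(\ref{SYS})} of a wave equation. The wave equation is unique up to equivalence.
\end{St}

\noindent{\it Proof.} A causal system satisfies CC$_3$, and $j$ is unitary. By (\ref{DOUB}) the subspace $L^2(\R^3,\iota\K)$ is invariant under $W'$. The reflection in this subspace is the flip $Z(\xi,\eta):=(\eta,\xi)$, acting pointwise. So $Z$ commutes with the time evolution, and therefore with $\alpha'p+M'$ for almost all $p$. It commutes with $\alpha'p$, hence with $M'$. In particular it preserves $\dom M'$, which means $\dom M_0^*=\dom\overline{M_0}$.

Thus $M:=\overline{M_0}$ is selfadjoint and $(\K,s,\alpha,M)$ is a wave equation. The wave functions are solutions. By \eqref{W} and (\ref{S}), $j$ is an equivalence with its causal system.

For uniqueness consider an equivalence between the systems of two wave equations. It intertwines the operators $1_\Delta$ and the space translations. Hence it acts pointwise by a constant unitary operator $u$. This operator intertwines the two functions $h(p)$ almost everywhere, and so it intertwines the $\alpha_i$ and $M$. Then $u$ maps solutions to solutions. Both sides of \eqref{W} have continuous representatives, and evaluation at $x=0$ for $g=A$ shows that $u$ intertwines $s(A)$ on the vectors $\Psi(0)$. By part (b) of the proof of (\ref{SYS}) these are dense.\qed

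\begin{St}{Theorem}\label{DIL}
For a POL $(W,T)$ the following statements are equivalent.
\begin{itemize}
\item[\emph{(a)}] $T$ satisfies \emph{CC$_3$}.
\item[\emph{(b)}] $T$ satisfies \emph{CC$_n$} for all $n$.
\item[\emph{(c)}] For every $\psi$ in a dense set there is a causal current whose flux through each region $\Delta$ equals $\langle\psi,T(\Delta)\psi\rangle$.
\item[\emph{(d)}] $(W,T)$ is the trace of a causal system.
\item[\emph{(e)}] $T$ extends to a map on the Borel subsets of the smooth spacelike Cauchy surfaces, which is a normalized POM on each such surface.
\end{itemize}
\end{St}

\noindent{\it Proof.} (a)$\Rightarrow$(d) is (\ref{DOUB}). The implications (d)$\Rightarrow$(b)$\Rightarrow$(a) were noted in section \ref{facts}.

(a)$\Rightarrow$(c) holds by (\ref{DENS}), (\ref{LIN}), (\ref{CONS}) and (\ref{CUR})(a). For (c)$\Rightarrow$(b) note that a union of spacelike separated regions is achronal. By (\ref{FLUX}) its flux is at most that of $\varepsilon$, which is $\|\psi\|^2$.

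For (a)$\Rightarrow$(e) take the trace of the extension of $E'$ given by (\ref{SYS}).

As to (e)$\Rightarrow$(a), by regularity the $\Delta_i$ may be taken compact. Enlarge each within its hyperplane to a compact hypersurface with boundary, keeping them spacelike separated. By \cite[Theorem 1.1 and the remark ending sec.~4]{BS06}, every compact acausal spacelike hypersurface with boundary, connected or not, lies in a smooth spacelike Cauchy surface. Normalization on that surface gives CC$_3$.\qed

\medskip
Statement (e) describes the coherent localizations of De Rosa and Moretti \cite{DM24}. So, if covariant, all of these come from currents and admit a projection valued causal dilation.

\section{Dirac and Weyl systems}\label{DW}

Let $\pi$ be a rep of $SL(2,\C)$ on a Hilbert space $\mathcal L$, and let $\sigma_i$ be the Pauli matrices. The wave equations of \textbf{Weyl type} have $\K=\C^2\otimes\mathcal L$, $M=0$, and either
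\[
\alpha_i=\sigma_i\otimes I,\quad s(A)=A\otimes\pi(A)\qquad\text{or}\qquad \alpha_i=-\sigma_i\otimes I,\quad s(A)=A^{*-1}\otimes\pi(A).
\]
Those of \textbf{Dirac type} have $\K=\C^4\otimes\mathcal L$ and
\[
\alpha_i=\begin{pmatrix}\sigma_i&0\\0&-\sigma_i\end{pmatrix}\otimes I,\qquad
s(A)=\begin{pmatrix}A&0\\0&A^{*-1}\end{pmatrix}\otimes\pi(A),\qquad
M=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix}\otimes m,
\]
where $m$ is a positive injective selfadjoint operator commuting with $\pi$. The conditions of (\ref{WE}) follow from $A^*\sigma_\mu A=\sum_\nu\Lambda(A)_{\mu\nu}\sigma_\nu$ and its counterpart for $A^{*-1}$. The mass-squared operator is $0$ and $m^2$, respectively. For $\mathcal L=\C$ one has the ordinary Weyl and Dirac systems.

\begin{St}{Lemma}\label{CLIF}
Let a wave equation satisfy $(\alpha e)^2=I$ for all unit vectors $e$, and $\alpha_iM\alpha_i=-M$ for $i=1,2,3$. Then it is equivalent to the orthogonal sum of one equation of Dirac type and one of each Weyl type, where summands may be absent.
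\end{St}

\noindent{\it Proof.} The $\alpha_i$ are anticommuting selfadjoint unitaries leaving $\ker M$ invariant. The complex Clifford algebra on three generators has just the irreducible representations $\pm\sigma_i$. So on $\ker M$ the $\alpha_i$ have the two Weyl forms. On $(\ker M)^\perp$ the sign of $M$ is a fourth generator, and $|M|$ commutes with all four. The Clifford algebra on four generators is the algebra of $4\times4$ matrices. So there $\alpha_i$ and $M$ have the Dirac form, with $|M|=I\otimes m$.

Let $s_0$ be the homomorphism given by the above formulae with trivial $\pi$ on all three summands. Both $s$ and $s_0$ satisfy \eqref{cova} and \eqref{covM}. Hence $u(A):=s_0(A)^{-1}s(A)$ satisfies
\[
u(A)^*\alpha_\mu u(A)=\alpha_\mu,\qquad u(A)^*Mu(A)=M .
\]
The case $\mu=0$ shows that the invertible operator $u(A)$ is unitary. So it commutes with the $\alpha_i$ and with $M$. Therefore it preserves the three summands, has the form $I\otimes\pi(A)$ on each, and commutes with $m$. In particular it commutes with all values of $s_0$, whence $\pi$ is a rep.\qed

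\begin{St}{Theorem}\label{FIN}
The causal systems of finite spinor dimension are, up to equivalence, exactly the finite orthogonal sums of ordinary Dirac and Weyl systems.
\end{St}

\noindent{\it Proof.} Apply (\ref{MAIN}) and consider the boosts $A_\rho$ along $e$. In a finite dimensional representation of $SL(2,\C)$ one has $s(A_\rho)=\exp(\rho L)$, where $L$ is diagonalizable with real eigenvalues. If $L\xi=\kappa\xi$ and $|\xi|=1$, then \eqref{boost} reads
\[
\exp(2\kappa\rho)=\cosh\rho+\langle\xi,(\alpha e)\xi\rangle\sinh\rho .
\]
The first two derivatives at $\rho=0$ give $\langle\xi,(\alpha e)\xi\rangle=2\kappa=\pm1$. Since $\|\alpha e\|\le1$, it follows that $(\alpha e)\xi=2\kappa\xi$. Thus $\alpha e=2L$ and $(\alpha e)^2=I$. Differentiating \eqref{covM} gives $LM+ML=0$. So (\ref{CLIF}) applies. A finite dimensional unitary representation of $SL(2,\C)$ is trivial, and it remains to diagonalize $m$.\qed

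\begin{St}{Theorem}\label{REAL}
The causal systems whose mass-squared operator is bounded below are, up to equivalence, exactly the sums described in \emph{(\ref{CLIF})}. In particular their mass is real. Such a system is irreducible if and only if there is only one summand and $\pi$ is irreducible. In that case $m$, if present, is a number.
\end{St}

\noindent{\it Proof.} Apply (\ref{MAIN}). If $H^2-P^2\ge-c$, then $h(p)^2\ge|p|^2-c$ for almost all $p$. By continuity in $p$ we obtain, for all $\xi\in\dom M$, unit vectors $e$ and $r\in\R$,
\[
r^2\big(|(\alpha e)\xi|^2-|\xi|^2\big)+2r\operatorname{Re}\langle(\alpha e)\xi,M\xi\rangle+|M\xi|^2+c|\xi|^2\ge0 .
\]
The coefficient of $r^2$ is nonpositive by (\ref{CUR}), so it vanishes. Hence $(\alpha e)^2=I$. Then the coefficient of $r$ vanishes as well. Polarization gives
\[
\langle\alpha_i\xi,M\eta\rangle=-\langle\alpha_iM\xi,\eta\rangle\qquad(\xi,\eta\in\dom M).
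\]
As $M$ is selfadjoint, $\alpha_i\xi\in\dom M$ and $M\alpha_i\xi=-\alpha_iM\xi$. So (\ref{CLIF}) applies.

By the uniqueness part of the proof of (\ref{MAIN}), the unitary operators commuting with $(W,E)$ are those which act on the three spaces $\mathcal L$ and commute with $\pi$ and $m$. The last assertions follow by Schur's lemma.\qed

\begin{Tx}{Example}\label{LINES}
One cannot drop both hypotheses. Let $\K=L^2(\R^3)$, the variable $u$ being the spatial part of a four-velocity with $u_0=\sqrt{1+|u|^2}$. Put $(s(A)\xi)(u):=\xi(A^{-1}\cdot u)$, and let $\alpha_i$ and $M$ multiply by $u_i/u_0$ and $m/u_0$, where $m>0$. Invariance of the measure $d^3u/u_0$ gives \eqref{cova} and \eqref{covM}. The $\alpha_i$ commute, so by (\ref{REAL}) the mass-squared operator is not bounded below. This system describes motion along timelike lines, cf.\ \cite{DRS68}, \cite{C24}.
\end{Tx}

\begin{St}{Corollary}
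Every POL of the massive scalar boson with a causal kernel in the sense of \emph{\cite{C23}} is the trace of a causal system. The spinor dimension of that system is necessarily infinite.
\end{St}

\noindent{\it Proof.} Statement (c) of (\ref{DIL}) is established for these POL in \cite[appendices A, B]{C23}. By (\ref{FIN}), a causal system of finite spinor dimension has no subrep of spin zero.\qed

\section{Representations of the causal logic}\label{logic}

An \textbf{achronal localization} (AL) is a map on the achronal Borel sets which is a normalized POM on every maximal achronal set. By \cite{C24} the covariant AL correspond one-to-one to the covariant representations of the causal logic of Ceg\l a and Jadczyk \cite{CJ77}, the operator of an achronal set being assigned to its completion. So it suffices to determine the AL.

Maximal achronal sets, such as light cones, need not be Cauchy surfaces. This leads to one more condition, which says that no probability escapes to null infinity:
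\begin{equation}
T\big(\{t\}\times\{x:|x|\ge|t|-r\}\big)\to0\ \text{ strongly for }t\to\pm\infty,\text{ for every }r\ge0.\tag{NE}
\end{equation}

\begin{St}{Theorem}\label{AL}
A POL extends to an AL if and only if it is the trace of a causal system and satisfies \emph{NE}. The extension is unique and covariant. It is projection valued if the POL is.
\end{St}

\noindent{\it Proof.} For a $1$-Lipschitz function $u$ on $\R^3$ let $T_u(X)$ be the operator assigned to the graph of $u$ over $X\subset\R^3$.

(a) Let $T$ be an AL. It satisfies CC$_3$, so (\ref{DIL}) applies. If $u,w$ are $1$-Lipschitz, the graphs of $w$ and $\min(u,w)$ are maximal achronal and coincide over $\{u\ge w\}$. Normalization gives
\begin{equation}\label{cut}
T_u(\{u<w\})=T_w(\{u<w\}).
\end{equation}
Take $u=r+|x|$ and $w=t$. The left side tends to $I$ for $t\to\infty$, which is one half of NE. The other half follows by reversing time.

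(b) Let $w$ run through the minima of finitely many affine functions of slope less than $1$. Then the right side of \eqref{cut} is determined by the POL. The sets $\{u<w\}$ are stable under intersection and generate the Borel sets of $\R^3$. This proves uniqueness.

If the POL is projection valued, then \eqref{cut} is a projection for affine $w$, and these sets still generate. The sets $X$ on which a normalized POM takes projection values form a $\sigma$-algebra, since for such $X$ one has $T_u(X\cap Y)=T_u(X)T_u(Y)$ for all $Y$. So $T_u$ is projection valued. A criterion of this kind is also in \cite{CDM26}.

(c) Conversely, by (\ref{MAIN}) and (\ref{SYS}) the trace of a causal system extends covariantly to the achronal Borel sets and is normalized on Cauchy surfaces. For $t>0$ the graph of $\max(-t,\min(u,t))$ is a Cauchy surface, whence
\[
I=T_u(\{|u|<t\})+T(\{t\}\times\{u\ge t\})+T(\{-t\}\times\{u\le-t\}).
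\]
Since $|u(x)|\ge t$ implies $|x|\ge t-|u(0)|$, the last two terms tend to zero by NE. Hence $T_u(\R^3)=I$.\qed

\begin{St}{Corollary}
The covariant projection valued representations of the causal logic with mass-squared operator bounded below are, up to equivalence, exactly those given by the wave equations of Dirac type.
\end{St}

\noindent{\it Proof.} By (\ref{REAL}) and (\ref{AL}) we only have to check NE, which does not involve $\pi$. For Weyl type, a smooth solution with initial support in $|x|\le r$ vanishes for $|x|<|t|-r$ by Huygens' principle. So NE fails. The ordinary Dirac system of mass $m>0$ extends to an AL \cite{CDM26} and hence satisfies NE. For general Dirac type, decompose along the spectrum of $m$ and use dominated convergence.\qed

\section{Discussion}

No field and no equation of motion enters the definition of a causal system. By (\ref{MAIN}), covariance and causality alone produce a wave function with a local transformation law, a first order equation, and the density $|\Psi|^2$. By (\ref{DIL}) the same is true of every covariant unsharp localization on Cauchy surfaces, the only difference being that its states may fill just an invariant part of the solutions.

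Three questions remain. First, we do not know whether CC$_2$ implies CC$_3$ for a POL which is not projection valued. The third region was used only in part (b) of the proof of (\ref{LIN}). Second, for infinite spinor dimension with mass-squared operator unbounded below, the classification consists in the reduction to the relations \eqref{cova} and \eqref{covM}. We give no list of their solutions. Third, the dilation (\ref{DOUB}) may contain imaginary masses. It would be of interest to know which POL of a massive particle are traces of systems of Dirac type.

\appendix

\section{Flux through achronal sets}

Every achronal set lies in a maximal one, and the maximal ones are the graphs of the $1$-Lipschitz functions $u$ on $\R^3$ \cite{C24}. Such a graph is a Cauchy surface if and only if $|x|-|u(x)|\to\infty$ for $|x|\to\infty$.

A \textbf{causal current} is a $C^1$ vector field $\mathfrak J=(J_0,J)$ on $\R^4$ with $J_0\ge|J|$ and $\dive\mathfrak J=0$. Its \textbf{flux} through the graph $\Delta$ of $u$ over a Borel set $X$ is
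\[
\mu(\Delta):=\int_X\varrho_u\,d^3x,\qquad \varrho_u(x):=J_0(u(x),x)-\nabla u(x)\,J(u(x),x)\ge0 .
\]
Two Lipschitz functions have the same gradient almost everywhere on the set where they agree, so $\mu(\Delta)$ depends only on $\Delta$. It is the integral over $\Delta$ of the $3$-form dual to $\mathfrak J$. Hence it is unchanged if a Poincar\'e transformation is applied to both $\mathfrak J$ and $\Delta$.

Results like the following are in \cite{CJ79}, \cite{M23}, \cite{C23}, \cite{DM24}, \cite{CDM25}. We include a proof because we assume neither boundedness nor decay of the current.

\begin{St}{Lemma}\label{FLUX}
Let $\Delta$ be compact and achronal, and let $\Sigma$ be a Cauchy surface. Then $\mu(\Delta)\le\mu(\Delta_\Sigma)$. Consequently all Cauchy surfaces have the same flux, and no achronal Borel set has a greater one.
\end{St}

\noindent{\it Proof.} Let $\Delta\ne\emptyset$ be the graph of $u$ over $X$, and let $\Sigma$ be the graph of $w$. Define the $1$-Lipschitz functions
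\[
u_+(x):=\min_{y\in X}\big(u(y)+|x-y|\big),\qquad u_-(x):=\max_{y\in X}\big(u(y)-|x-y|\big),
\]
and $w':=\max(u_-,\min(w,u_+))$. One has $u_-\le u\le u_+$, with equality on $X$. The set $\Delta_\Sigma$ is the graph of $w$ over
\[
Y:=\{w\ge u_+\}\cup\{w\le u_-\},
\]
which is compact and contains $X$. Moreover $w'=u$ on $X$ and $w'=w$ outside $Y$.

The vector field $x\mapsto\int_{w(x)}^{w'(x)}J(t,x)\,dt$ is Lipschitz and vanishes outside $Y$. Since $\dive\mathfrak J=0$, its divergence equals $\varrho_w-\varrho_{w'}$ almost everywhere. The integral of this divergence is zero. Therefore
\[
\mu(\Delta)=\int_X\varrho_{w'}\le\int_Y\varrho_{w'}=\int_Y\varrho_w=\mu(\Delta_\Sigma).
\]
The remaining assertions follow by inner regularity.\qed

\begin{thebibliography}{99}

\bibitem{BS06} A.N. Bernal, M. S\'anchez: Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, Lett. Math. Phys. \textbf{77}, 183 (2006), arXiv:gr-qc/0512095.

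\bibitem{C17} D.P.L. Castrigiano: Dirac and Weyl Fermions -- the Only Causal Systems, arXiv:1711.06556.

\bibitem{C23} D.P.L. Castrigiano: Causal Localizations of the Massive Scalar Boson, Lett. Math. Phys. \textbf{114} (2024); arXiv preprint, July 2023.

\bibitem{C24} D.P.L. Castrigiano: Achronal localization, representations of the causal logic for massive systems, Lett. Math. Phys. \textbf{115}, 25 (2025), arXiv:2408.08082.

\bibitem{CDM25} D.P.L. Castrigiano, C. De Rosa, V. Moretti: Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson, arXiv:2501.12699.

\bibitem{CDM26} D.P.L. Castrigiano, C. De Rosa, V. Moretti: Representation of the causal logic for the Dirac system and the electron, arXiv:2607.21266.

\bibitem{CH80} D.P.L. Castrigiano, R.W. Henrichs: Systems of covariance and subrepresentations of induced representations, Lett. Math. Phys. \textbf{4}, 169 (1980).

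\bibitem{CL15} D.P.L. Castrigiano, A.D. Leiseifer: Causal localizations in relativistic quantum mechanics, J. Math. Phys. \textbf{56}, 072301 (2015).

\bibitem{CJ77} W. Ceg\l a, A.Z. Jadczyk: Causal logic of Minkowski space, Commun. Math. Phys. \textbf{57}, 213 (1977).

\bibitem{CJ79} W. Ceg\l a, A.Z. Jadczyk: States on causal logic, Lett. Math. Phys. \textbf{3}, 109 (1979).

\bibitem{DM24} C. De Rosa, V. Moretti: Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties, arXiv:2402.13894.

\bibitem{DRS68} S. Doplicher, T. Regge, I.M. Singer: A geometrical model showing the independence of locality and positivity of the energy, Commun. Math. Phys. \textbf{7}, 51 (1968).

\bibitem{GY48} I.M. Gelfand, A.M. Yaglom: General relativistically invariant equations and infinite-dimensional representations of the Lorentz group, Zh. Eksp. Teor. Fiz. \textbf{18}, 703 (1948).

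\bibitem{GGP67} B. Gerlach, D. Gromes, J. Petzold: Konstruktion definiter Ausdr\"ucke f\"ur die Teilchendichte des Klein-Gordon-Feldes, Z. Phys. \textbf{204}, 1 (1967).

\bibitem{GS68} I.T. Grodsky, R.F. Streater: No-go theorem, Phys. Rev. Lett. \textbf{20}, 695 (1968).

\bibitem{H74} G.C. Hegerfeldt: Remark on causality and particle localization, Phys. Rev. D \textbf{10}, 3320 (1974).

\bibitem{Ma32} E. Majorana: Teoria relativistica di particelle con momento intrinseco arbitrario, Nuovo Cimento \textbf{9}, 335 (1932).

\bibitem{M23} V. Moretti: On the relativistic spatial localization for massive real scalar Klein-Gordon quantum particles, arXiv:2304.02133.

\bibitem{S77} H. Scutaru: Coherent states and induced representations, Lett. Math. Phys. \textbf{2}, 101 (1977).

\bibitem{W62} A.S. Wightman: On the localizability of quantum mechanical systems, Rev. Mod. Phys. \textbf{34}, 845 (1962).

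\end{thebibliography}

\end{document}
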